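# Telling nonlinearity from time variation when the regressor has a unit root: Minimax estimation and model selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regression $y_i=m(x_i,i/n)+e_i$ when the regressor is integrated or nearly integrated, so that a nonlinear effect can be imitated by coefficients that drift in time. For all Hölder exponents $r$ in time and $s$ in the regressor, and every $k\ge1$, we determine the minimax rate for estimating $\partial_x^km$ along the observed path. We also determine, including its logarithmic factor, the order of the smallest curvature that can be distinguished from a time-varying linear model. The rate has up to $k+2$ regimes. For $s\ge2r$ it is $n^{-\kappa^{k+1}/2}$ with $\kappa=2r/(2r+1)$, so each derivative costs one more power of Stone's exponent. The rates are attained by a multiscale instrumental variable method that allows stochastic volatility and endogenous, serially correlated errors. The method yields a rule for choosing among linear, nonlinear, time-varying linear and time-varying nonlinear models.

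*Key words:* integrated regressors, local time, minimax rate, nonparametric model selection, time-varying nonlinear regression.

## 1. Introduction

Let the observations $(x_i,y_i)$ follow

$$\text{Model I:}\qquad y_i=m(x_i,t_i)+e_i,\qquad t_i=i/n,\quad i=1,\dots,n,\tag{1.1}$$

where $m$ is an unknown smooth function. Three special cases are in common use:

$$\text{II: } m=\mu(x),\qquad \text{III: } m=a(t)+\beta(t)x,\qquad \text{IV: } m=a+\beta x .$$

An analyst who rejects the linear model IV must decide whether the relationship is curved, changes with time, or both. Zhang and Wu (2015) proposed an information criterion for this decision and proved it consistent. Estimation and testing in model I were also studied by Vogt (2012, 2015) and Ding and Zhou (2025). These papers assume a short-range dependent regressor. Every short stretch of time then sees the whole range of $x$, and curvature does not resemble drift.

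Many regressors, interest rates among them, are close to having a unit root. Such a regressor is nearly a continuous function of time, so drifting coefficients can imitate a curved relationship. Granger (2008), reporting a theorem of White, emphasized that nonlinear models can be rewritten as linear ones with time-varying parameters.

With integrated regressors, model II was studied by Karlsen, Myklebust and Tjøstheim (2007) and Wang and Phillips (2009), and additive models by Dong and Linton (2018). Model III was studied by Park and Hahn (1999), Phillips, Li and Gao (2017) and Li, Phillips and Gao (2020). The last two papers show that the kernel signal matrix degenerates, and derive the resulting limit theory. We know of no result that says how well model I can be estimated in this setting, or how much curvature is needed before it can be told from time variation.

We answer both questions. Suppose that $m$ has smoothness $r$ in time, and put $\kappa=2r/(2r+1)$. If $m$ is smooth enough in $x$, its $k$th derivative in $x$ can be estimated along the path at the rate

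$$n^{-\kappa^{k+1}/2},$$

and no faster. For $k=0$ this is the rate of Stone (1980). The curvature needed to reject model III is of exact order $(n^{-\kappa^2}\log n)^{\kappa/2}$. When $m$ is less smooth in $x$, the rate passes through up to $k+1$ further regimes, all of which we identify.

The iteration arises as follows. An unknown time-varying level can be removed only over windows of length about $n^{-1/(2r+1)}$. The regressor moves little within such a window, so the data carry information about the slope as if the sample size were $n^\kappa$. The slope is in turn an unknown time-varying level for the curvature. Removing it takes longer windows and leaves an effective sample size of $n^{\kappa^2}$.

Our estimator carries out these steps one at a time, and several of its ingredients have precedents. Differentiation by Gaussian integration by parts goes back to Stein (1981) and to the average derivatives of Härdle and Stoker (1989). Smoothing twice at different bandwidths appears in Fan and Zhang (1999). The roughness of a regressor is used to separate a constant slope from a smooth confounder by Datta and Stein (2025), and Huang (2026) gives minimax rates for a constant slope in a related spectral model. The recursion across scales and the matching lower bound are, to our knowledge, new.

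Section 2 gives the assumptions and Section 3 the theorems. The procedure is constructed in Section 4. Section 5 discusses what remains open, and Section 6 contains the proofs.

## 2. Model setting

Let $W$ be a Brownian motion with respect to a filtration $(\mathcal F_t)$, and let $C_0$ and $C_p$, $p\ge2$, be constants. We observe $x_0$ as well as the pairs in (1.1), and assume the following.

**(A1)** $x_i=X_{t_i}$, where $dX_t=\alpha_t\,dt+S_t\,dW_t$, $|X_0|\le C_0$, $|\alpha_t|\le C_0(1+|X_t|)$ and $C_0^{-1}\le S_t\le C_0$. For all $p\ge 2$ and $t<u$,
$$E\Big(\sup_{t\le v\le u}|S_v-S_t|^p\,\Big|\,\mathcal F_t\Big)\le C_p(1+|X_t|)^p(u-t)^{p/2}.$$

**(A2)** $e_i=\varepsilon_i+\zeta_i-\zeta_{i-1}$, where $\varepsilon_i$ and $\zeta_i$ are $\mathcal F_{t_i}$-measurable and $E(\varepsilon_i\mid\mathcal F_{t_{i-1}})=0$. For all $p\ge2$, $E(|\varepsilon_i|^p\mid\mathcal F_{t_{i-1}})\le C_p$ and $E|\zeta_i|^p\le C_p$. If $r<1/2$, then $\zeta_i\equiv0$.

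Condition (A1) covers normalized Gaussian random walks, local-to-unity Gaussian autoregressions, and diffusions with Lipschitz coefficients and volatility bounded away from zero and infinity. Neither $\alpha$ nor $S$ is known. Condition (A2) allows heteroscedasticity, correlation with the innovations of the regressor, and serial correlation of Beveridge–Nelson type. The lower bounds are proved in the following special case.

**(G)** $X$ is a standard Brownian motion, and the $e_i$ are i.i.d. $N(0,1)$ and independent of $X$.

The $C^r$ norm bounds the derivatives of order less than $r$ and the Hölder constant of order $r-\lceil r\rceil+1$ of the highest one. Fix $r,s,L>0$ and integers $K\ge k\ge0$. Let $\mathcal H_k(r,s)$ be the class of $m:\mathbb R\times[0,1]\to\mathbb R$ such that, for all $x$ and $t$,

$$\max_{0\le j\le k}\|\partial_x^jm(x,\cdot)\|_{C^r[0,1]}+\|\partial_x^km(\cdot,t)\|_{C^s[x-1,x+1]}\le L(1+|x|)^K .$$

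Put $q=\min(s,2r)$. Throughout, either $k\ge1$, or $k=0$ and $q\ge1$. Let $\mathcal T\subset(0,1)$ be a compact interval of positive length, and let $\mathcal I=\{i:t_i\in\mathcal T\}$.

Define effective sample sizes and window lengths by

$$N_j=n^{\kappa^j},\qquad \ell_j=N_j^{-1/(2r+1)},\qquad\text{so that}\quad N_{j+1}=N_j\ell_j=\ell_j^{-2r}.$$

For $\Lambda\in\{1,\log n\}$, let $\rho$ solve

$$\rho^2\,\omega\,n\prod_{j=0}^{k-1}\min(\ell_j,h^2)=\Lambda,\qquad h=\rho^{1/q},\quad b=\rho^{1/r},\quad \omega=hb^{1/2}.\tag{2.1}$$

Here $h$ and $b$ are the spatial and temporal bandwidths. The quantity $\omega$ is the order of the time that $X$ spends within $h$ of its starting point during a period of length $b$. Since $\ell_j$ increases with $j$,

$$\rho=\max_{0\le j\le k}\Big(\frac{\Lambda}{N_j}\Big)^{1/\{2+1/(2r)+(2k-2j+1)/q\}} .\tag{2.2}$$

We write $\rho_k$ for the solution with $\Lambda=1$ and $\tilde\rho_k$ for the solution with $\Lambda=\log n$. If $s\ge2r$, then $b\ge\ell_k$, and (2.1) gives $\rho=(\Lambda/N_k)^{\kappa/2}$.

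## 3. Main results

### 3.1. Minimax estimation

**Theorem 3.1.** (i) *Assume (A1) and (A2). For every $\gamma>0$ there are a constant $C$ and estimates $\hat m^{(k)}_i$ such that*
$$\limsup_{n\to\infty}\ \sup_{m\in\mathcal H_k(r,s)}\ \max_{i\in\mathcal I}\ \mathrm{pr}\{|\hat m_i^{(k)}-\partial_x^km(x_i,t_i)|>C\rho_k\}\le\gamma .$$

(ii) *Under (G) there is $c>0$ such that, for all large $n$, every $i\in\mathcal I$ and every estimate $\hat m$,*
$$\sup_{m\in\mathcal H_k(r,s)}\mathrm{pr}\{|\hat m-\partial_x^km(x_i,t_i)|>c\rho_k\}\ge1/3 .$$

Put $s_j=2r(4r+1-2k+2j)/(4r+1)$ for $0\le j\le k$, and $s_{-1}=-\infty$. The $j$th term in (2.2) is the largest when $s_{j-1}\le q\le s_j$. For the curvature, $k=2$, this gives the following table. Its first two ranges are empty when $r$ is small.

| Range of $s$ | $-\log\rho_2/\log n$ |
|---|---|
| $s\le 2r(4r-3)/(4r+1)$ | $1/\{2+1/(2r)+5/s\}$ |
| $2r(4r-3)/(4r+1)\le s\le 2r(4r-1)/(4r+1)$ | $\kappa/\{2+1/(2r)+3/s\}$ |
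| $2r(4r-1)/(4r+1)\le s\le 2r$ | $\kappa^2/\{2+1/(2r)+1/s\}$ |
| $s\ge2r$ | $\kappa^3/2$ |

In the first regime, a drifting intercept and slope play no part in the lower bound. In the second the intercept hides curvature, and in the last two the slope does so as well.

**Remark 3.1.** Let $s\ge2r$. The usual bias and variance bound for a local polynomial fit with one temporal bandwidth $\ell$ is $\ell^{-k/2}\{\ell^r+(n\ell)^{-1/2}\}$. For $1\le k<2r$ it is at best $n^{-(2r-k)/(4r+2)}$, which is slower than $\rho_k$. For $k\ge2r$ it does not tend to zero. Thus for $r=1$ the usual bound gives no consistency for the curvature, while $\rho_2=n^{-4/27}$.

### 3.2. Uniform bounds

The estimate at time $t_i$ comes with an observable event $G_i$, on which its local design matrix is well conditioned.

**Theorem 3.2.** *Assume (A1) and (A2), and let $\gamma>0$. The procedure of Section 4 with $\Lambda=\log n$ can be tuned so that the following hold uniformly over $\mathcal H_k(r,s)$.*

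(i) *For some constant $C_*$, with probability at least $1-\gamma-o(1)$,*
$$|\hat m_i^{(k)}-\partial_x^km(x_i,t_i)|\le C_*\tilde\rho_k\quad\text{for all } i\in\mathcal I\text{ at which }G_i\text{ occurs}.$$

(ii) *For every stopping time $\tau$ with values in $\mathcal I\cup\{\infty\}$, $\mathrm{pr}(\tau<\infty,\ G_\tau^c)\le\gamma+o(1)$.*

(iii) *If $k=0$ and $r>1$, then (i) also holds for an estimate of $\partial_tm(x_i,t_i)$, with the bound $C_*\tilde\rho_0^{\,1-1/r}$.*

### 3.3. Model selection

Let $k\ge1$, and consider the hypothesis $\partial_x^km\equiv0$. For $k=2$ this is model III. Put $\Delta_k(m)=\max_{i\in\mathcal I}|\partial_x^km(x_i,t_i)|$. For a test $\phi$, define

$$\mathcal R(\phi,\delta)=\sup_{\partial_x^km\equiv0}\mathrm{pr}(\phi=1)+\sup_m\mathrm{pr}\{\phi=0,\ \Delta_k(m)\ge\delta\},$$

where both suprema are taken within $\mathcal H_k(r,s)$.

**Theorem 3.3.** *Let $\gamma>0$.*

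(i) *Under (A1) and (A2) there are tests $\phi_n$ and a constant $C$ with $\limsup_n\mathcal R(\phi_n,C\tilde\rho_k)\le\gamma$.*

(ii) *Under (G) there is $c>0$ with $\liminf_n\inf_\phi\mathcal R(\phi,c\tilde\rho_k)\ge1-\gamma$.*

**Remark 3.2.** If $r<1/2$ and $\mu$ is smooth, then $t\mapsto\mu(X_t)$ is almost surely in $C^r$. Given the regressors, model II then coincides exactly with a model III whose intercept is $\mu(X_t)$ and whose slope is zero. Theorem 3.3 nevertheless separates the two models at a polynomial rate. The reason is that the coefficients of model III are fixed functions, which cannot follow the innovations of the regressor.

Now let $r>1$ and $m\in\mathcal H_2(r,s)$. Models I–IV are determined by which of $\partial_x^2m$ and $\partial_tm$ vanish identically. Let $\tilde\rho_{\rm time}$ be $\tilde\rho_0^{\,1-1/r}$, computed with $s+2$ in place of $s$. If $s+2\ge2r$, then $\tilde\rho_{\rm time}=(n^{-1}\log n)^{(r-1)/(2r+1)}$.

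**Theorem 3.4.** *Assume (A1), (A2) and $r>1$. For every $\gamma>0$ there are a constant $C$ and a rule selecting one of models I–IV with the following property. Uniformly over $\mathcal H_2(r,s)$, the probability is at most $\gamma+o(1)$ that the rule misses the smallest true model while both of these conditions hold:*

- *$\partial_x^2m\equiv0$ or $\Delta_2(m)\ge C\tilde\rho_2$;*
- *$\partial_tm\equiv0$ or $\max_{i\in\mathcal I}|\partial_tm(x_i,t_i)|\ge C\tilde\rho_{\rm time}$.*

*Under (G), no test of $\partial_x^2m\equiv0$ has a threshold of smaller order than $\tilde\rho_2$. If $s+2\ge2r$, no test of $\partial_tm\equiv0$ has a threshold of smaller order than $\tilde\rho_{\rm time}$.*

The two questions are therefore unequally hard. For smooth $m$, time variation is detected at the same rate as in the trend model $y_i=a(t_i)+e_i$. Curvature is detected only as if the sample size were $n^{\kappa^2}$.

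### 3.4. Extensions

Let $X$ and $W$ be $d$-dimensional, and let $S_t$ have singular values in $[C_0^{-1},C_0]$. Read $\partial_x^j$ as the array of partial derivatives of order $j$, and take $C^s$ norms over unit balls.

**Theorem 3.5.** *If $s\ge2r$, then Theorems 3.1–3.4 hold for every $d$, with the same rates.*

## 4. Implementation

### 4.1. Windows

Fix $\Lambda$ and take $\rho,h,b,\omega$ from (2.1). The procedure uses a small $\epsilon>0$ depending on $(r,s,k)$, a large integer $J$, and constants $c_0,c_1,C_1$ chosen in Lemma 6.4. Put

$$d_x=\lceil s\rceil+k,\qquad d_t=\lceil r\rceil,\qquad d_*=(d_x+1)d_t,\qquad Q=(2d_*+1)J+1 .$$

Let $\varphi(z,u)$ be the vector of the $d_*$ monomials of degree at most $d_x$ in $z$ and less than $d_t$ in $u$. We identify a polynomial with its coefficient vector.

Let $n_k$ be the largest power of $Q$ not exceeding $c_0n\min(h^2,n^{-\epsilon}b)$. For $j=k-1,\dots,0$, let $n_j$ be the largest power of $Q$ not exceeding $\min(n\ell_j,n_{j+1}/Q)$. Put $\lambda_j=n_j/n$. Then $\lambda_j\asymp\min(\ell_j,h^2)$ for $j<k$.

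A *$j$-window* is a set of $n_j$ consecutive indices. A *$0$-run* is any set of consecutive indices, and a *$j$-run*, $j\ge1$, is a union of consecutive $(j-1)$-windows. A $j$-window with $j<k$ is divided into $Q$ equal *slots*, each of which is a $j$-run. We write $U-$ for the time of the index just before $U$.

To each $j$-run $U$ we attach a statistic $Z_U$ and an average $\langle g\rangle_U=\sum_{l\in U}w_lg(x_l,t_l)$, with nonrandom probability weights $w_l$. The statistic estimates $\langle\partial_x^jm\rangle_U$. For $j=0$, the weights are equal and $Z_U$ is the mean of the responses in $U$.

### 4.2. From one derivative to the next

Let $B$ be a $j$-window with $j<k$. Put $\ell=\lambda_j$, and use the coordinates $z=(x-X_{B-})/\ell^{1/2}$ and $u=(t-B-)/\ell$.

1. *Pilot.* Take the even-numbered slots $U$ among the first $2d_*J$. Regress $Z_U$ on $\langle\varphi\rangle_U$ by least squares to get a polynomial $\hat P$. Set $\hat P=0$ if the smallest eigenvalue of $\sum_U\langle\varphi\rangle_U\langle\varphi\rangle_U^\top$ is below $\ell^{1/4}$.

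2. *Instrument.* Let $g_1,\dots,g_J$ be the increments of $z$ over the next $J$ slots, which we call the gap. With $V=\sum_a(g_a-\bar g)^2$, put
$$\psi=(J-3)\,\bar g\,V^{-1}\,\mathbf 1\{V\ge\ell^{1/4}\}.$$

3. *Correction.* With $U_*=U_*(B)$ the last slot, put
$$Y_B=\ell^{-1/2}\big\{\langle\partial_z\hat P\rangle_{U_*}+\psi\,(Z_{U_*}-\langle\hat P\rangle_{U_*})\big\}.\tag{4.1}$$

For a $(j+1)$-run $U$, define $Z_U$ and $\langle g\rangle_U$ as the means of $Y_B$ and $\langle g\rangle_{U_*(B)}$ over its $j$-windows $B$. The correction makes $Y_B$ nearly unbiased whatever the error of the pilot. The pilot is there to reduce the variance.

### 4.3. Final smoothing

Fix $i\in\mathcal I$, and now put $z=(x-x_i)/h$ and $u=(t-t_i)/b$. Take the consecutive $k$-windows $U$ that follow $i$ and fit in $[t_i,t_i+b]$, and treat each as a $k$-run. Let $z_{U-}$ and $\varphi_{U-}$ be the values of $z$ and $\varphi$ at $(X_{U-},U-)$.

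Put $K_U=(1-z_{U-}^2)_+$, except that $K_U=0$ once $M=\lceil C_1\omega/\lambda_k\rceil$ earlier weights have been nonzero. Define

$$\Gamma_i=\frac{\lambda_k}{\omega}\sum_UK_U\varphi_{U-}\langle\varphi\rangle_U^\top,\qquad \hat\theta_i=\Gamma_i^{-1}\frac{\lambda_k}{\omega}\sum_UK_U\varphi_{U-}Z_U.\tag{4.2}$$

Let $G_i$ be the event that the smallest singular value of $\Gamma_i$ is at least $c_1$, and set $\hat\theta_i=0$ off $G_i$. The estimate $\hat m_i^{(k)}$ is the constant term of $\hat\theta_i$. For $k=0$, the coefficient of $u$ divided by $b$ estimates $\partial_tm(x_i,t_i)$.

## 5. Conclusion

A unit root in the regressor does not prevent one from telling nonlinearity from time variation, and (2.2) gives the exact order of the cost.

The theory has limits. The procedure uses the smoothness exponents and the constants in the assumptions. It was designed to attain the rates, and we have not studied it numerically. We have not determined the rates for several regressors when $s<2r$, or the optimal threshold for time variation when $s+2<2r$. Finally, the responses must carry information of their own. This excludes regressing the increments of a diffusion on its level over a fixed horizon, where the drift cannot be estimated consistently.

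## 6. Technical proofs

Constants implied by $\lesssim$ may depend on the model constants, the tuning constants, $\gamma$ and the moment order. They do not depend on $n$, on $m$, or on the position of a window. Write $\|Z\|_{p,t}=E(|Z|^p\mid\mathcal F_t)^{1/p}$. Since $\gamma$ is arbitrary, we do not distinguish it from its constant multiples.

### 6.1. Upper bounds

Choose $R$ with $\mathrm{pr}(\sup_t|X_t|\ge R)\le\gamma$. After $|X|$ reaches $R$, set the drift to zero and freeze $S$. Multiply $m$ by a smooth compactly supported function of $x$ that equals one on $[-R-1,R+1]$. Truncate each $\zeta_i$ at $n^\epsilon$.

Outside an event of probability $\gamma+o(1)$, these changes affect neither the data nor the targets. We may therefore drop all factors $1+|x|$ and assume $|\zeta_i|\le n^\epsilon$. The Burkholder–Davis–Gundy inequality then gives, for every $p$,

$$\Big\|\sup_{t\le v\le t+\ell}|X_v-X_t-S_t(W_v-W_t)|\Big\|_{p,t}\lesssim\ell.\tag{6.1}$$

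Put $H_j=\prod_{a=j}^{k-1}\lambda_a^{1/2}$, with $H_k=1$, and $\nu=n^{-1/2}/H_0$. By (2.1), $\nu\asymp\rho(\omega/\Lambda)^{1/2}$. Also $\omega/\lambda_k\ge n^\epsilon$ when $\epsilon$ is small. Hence, for $j<k$,

$$\rho\lambda_k^{1/2}\lesssim\nu\lesssim\rho,\qquad \lambda_j^r\lesssim\nu H_{j+1},\qquad\lambda_j^{s/2}\lesssim\rho.\tag{6.2}$$

The middle bound holds because $\nu H_{j+1}=(n\lambda_0\cdots\lambda_j)^{-1/2}\ge N_{j+1}^{-1/2}=\ell_j^r$.

Equation (2.1) also gives $n\rho^2\omega h^{2k}\ge1$. As $\omega^2=h^2b$, and either $k\ge1$ or $\rho\le h$, we get $nh^4\ge\omega/b$. In particular $nh^2\ge1/\omega$, so $n_0\to\infty$. Moreover $n\ell_0^2\ge1$ if $r\ge1/2$. For small $\epsilon$, these facts give $n\lambda_0^2\gtrsim n^{2\epsilon}\omega$, and therefore

$$n^\epsilon/(n\lambda_0)\lesssim\rho H_0\qquad(r\ge1/2).\tag{6.3}$$

**Lemma 6.1.** *Let $f=\partial_x^jm$ with $j\le k$, and fix $x_0$ and $[t_0,t_0+\ell]\subset[0,1]$. There is a polynomial $P$, of degree at most $d_x$ in $x$ and less than $d_t$ in $t$, such that $F=f-P$ satisfies $F(x_0,t_0)=0$ and, for $t$ in this interval,*
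$$|F(x,t)|\lesssim\ell^r+|x-x_0|^{s+k-j},\qquad |\partial_xF(x,t)|\lesssim\ell^r+|x-x_0|^{s+k-j-1}.$$
*The second bound is asserted for $j<k$. The coefficients of $P$ in $x-x_0$ and $(t-t_0)/\ell$ are bounded.*

*Proof.* Let $I$ be interpolation in $t$ at the nodes $t_0+a\ell/d_t$, $0\le a<d_t$. Let $T$ be Taylor expansion in $x$ at $x_0$, of degree $\lceil s\rceil-1+k-j$. Take $P=ITf$. Then $F=(f-If)+I(f-Tf)$, and the two terms give the two parts of the first bound. Differentiating this identity in $x$ gives the second bound. ∎

**Lemma 6.2.** *Given $A$, the following holds if $J$ is large enough. In the notation of Section 4.2, let $\mathfrak e$ be the smallest eigenvalue in step 1, and let $t'$ be the time at which the gap begins. For $\ell^{1/4}\le v\le1$,*
$$\mathrm{pr}(\mathfrak e<v\mid\mathcal F_{B-})\lesssim v^A,\qquad \mathrm{pr}(V<v\mid\mathcal F_{t'})\lesssim v^A .$$

*Proof.* First replace $z$ by $S_{B-}$ times the rescaled increments of $W$. Call the resulting Gram matrix $\Sigma^0$ and its smallest eigenvalue $\mathfrak e^0$.

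Divide the pilot slots into $J$ groups of $2d_*$ consecutive slots. The even slots of a group give a square matrix with rows $\langle\varphi\rangle_U^\top$. A translation of $z$ multiplies this matrix by a unipotent matrix. Its determinant therefore depends only on the increments within the group, and the $J$ determinants are conditionally independent.

We claim that each determinant has second moment bounded away from zero. The closures of the even slots are disjoint. Consider a continuous path that is constant on each of them and takes each of $d_x+1$ distinct values on $d_t$ slots.

Suppose that all the averages of a polynomial $P$ vanish along this path. For each of the values $z$, the polynomial $P(z,\cdot)$ then has $d_t$ distinct zeros, so $P=0$. Thus the determinant is nonzero on this path. Since Wiener measure has full support, the second moment is positive. It is continuous in the volatility and in the probability weights on the closed slots, under weak convergence. These range over a compact set, which proves the claim.

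The inequality of Carbery and Wright (2001) states that a polynomial $D$ of degree at most $g$ in Gaussian variables satisfies $\mathrm{pr}\{|D|\le v(ED^2)^{1/2}\}\le Cgv^{1/g}$. So all $J$ determinants are at most $v$ in absolute value with probability $O(v^{J/(d_*d_x)})$. For each determinant $D$ we have $\mathfrak e^0\ge D^2/(\operatorname{tr}\Sigma^0)^{d_*-1}$, and the trace has bounded moments of all orders. Hence $\mathrm{pr}(\mathfrak e^0<v\mid\mathcal F_{B-})\lesssim v^A$ for large $J$.

By (6.1), the actual Gram matrix differs from $\Sigma^0$ by $O(\ell^{1/2})$ in every conditional $L^p$ norm. Therefore
$$\mathrm{pr}(\mathfrak e<v\mid\mathcal F_{B-})\lesssim(2v)^A+(\ell^{1/2}/v)^A\lesssim v^A .$$
The same comparison applies to $V$, whose Gaussian counterpart is a multiple of a $\chi^2_{J-1}$ variable. ∎

**Lemma 6.3.** *Given $p\ge2$, the following holds if $J$ is large enough. For $j\le k$, let $U$ be a $j$-run whose length in time satisfies $|U|\ge\lambda_j/Q$. Then*
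$$Z_U=\langle\partial_x^jm\rangle_U+D_U+R_U,$$
*where $E(D_U\mid\mathcal F_{U-})=0$, $\|D_U\|_{p,U-}\lesssim\nu H_j|U|^{-1/2}$ and $|R_U|\lesssim\rho H_j$.*

*Proof.* For $j=0$, take $D_U$ to be the mean of the $\varepsilon_l$, and use Burkholder's inequality and (6.3). We show that the assertion for $j<k$ with moment order $4p$ implies the assertion for $j+1$ with order $p$. Only finitely many orders are needed, so one choice of $J$ serves for all levels.

Fix a $j$-window $B$, and put $\ell=\lambda_j$ and $e=\nu H_{j+1}$. Apply Lemma 6.1 to $f=\partial_x^jm$ at $(X_{B-},B-)$. The resulting $P$ is $\mathcal F_{B-}$-measurable.

*The pilot.* By the induction hypothesis and (6.2), every slot satisfies
$$\|Z_U-\langle P\rangle_U\|_{4p,B-}\lesssim\nu H_j\ell^{-1/2}+\rho H_j+\ell^r+\ell^{(s+k-j)/2}\lesssim e .$$
Put $\Pi=P-\hat P$. If $\mathfrak e\ge\ell^{1/4}$, then $|\Pi|$ is at most $\mathfrak e^{-1/2}$ times the Euclidean norm of these slot errors. Otherwise $|\Pi|=|P|\lesssim1$, and this case has conditional probability $O(\ell^{A/4})$. Since $e\gtrsim\ell^r$, Lemma 6.2 with large $A$ and Hölder's inequality give
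$$\|\Pi\|_{2p,B-}\lesssim e.\tag{6.4}$$
Note that $\Pi$ is $\mathcal F_{t'}$-measurable.

*The instrument.* After time $t'$, replace the increments of $X$ by those of $S_{t'}W$. Mark the resulting quantities with a superscript $0$, and omit the indicator from $\psi^0$.

Given $\mathcal F_{t'}$, the sum $G=\sum_ag_a^0$ is normal with variance $\sigma^2=JS_{t'}^2/Q$. The variable $V^0$ is independent of $G$ and of the later increments, and $E\{(J-3)/(JV^0)\}=\sigma^{-2}$. On the last slot, the path depends on the gap only through an additive shift by $G$. Gaussian integration by parts therefore gives
$$E(\psi^0\mid\mathcal F_{t'})=0,\qquad E\big(\psi^0\langle\Pi\rangle^0_{U_*}-\langle\partial_z\Pi\rangle^0_{U_*}\mid\mathcal F_{t'}\big)=0 .$$

By (6.1) and Lemma 6.2, $\|\psi\|_{4p,t'}\lesssim1$ and $\|\psi-\psi^0\|_{4p,t'}\lesssim\ell^{1/2}$. The second bound follows by subtracting the two ratios on $\{V\ge\ell^{1/4}\}$, whose complement has probability $O(\ell^{A/4})$. Writing $z'$ for the value of $z$ at $t'$, we obtain
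$$|E(\psi\mid\mathcal F_{t'})|\lesssim\ell^{1/2},\qquad \big|E\big(\psi\langle\Pi\rangle_{U_*}-\langle\partial_z\Pi\rangle_{U_*}\mid\mathcal F_{t'}\big)\big|\lesssim\ell^{1/2}|\Pi|(1+|z'|)^{d_x}.\tag{6.5}$$

*The error of $Y_B$.* Let $F_0(t)=F(X_{B-},t)$. Omitting the subscript $U_*$, (4.1) gives
$$\begin{aligned}Y_B-\langle\partial_xf\rangle={}&\ell^{-1/2}\{\psi\langle\Pi\rangle-\langle\partial_z\Pi\rangle\}+\ell^{-1/2}\psi\langle F_0\rangle+\ell^{-1/2}\psi D\\&+\big[\ell^{-1/2}\psi(\langle F-F_0\rangle+R)-\langle\partial_xF\rangle\big].\end{aligned}$$
The first three terms are $O(e\ell^{-1/2})$ in $\|\cdot\|_{p,B-}$. Their conditional means given $\mathcal F_{B-}$ are bounded as follows.

- The first is $O(e)$, by (6.4) and (6.5).
- The second is $O(\ell^r)$, since $\langle F_0\rangle$ is $\mathcal F_{B-}$-measurable and of order $\ell^r$.
- The third is zero, since $\psi$ is determined before the last slot begins.

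By Lemma 6.1 and (6.2), the bracket has norm
$$O\big(\ell^r+\ell^{(s+k-j-1)/2}+\rho H_j\ell^{-1/2}\big)=O(\rho H_{j+1}).$$
So $Y_B-\langle\partial_xf\rangle$ has conditional mean $O(\rho H_{j+1})$, and its centered part has norm $O(\nu H_{j+1}\ell^{-1/2})$. Averaging over the windows of a $(j+1)$-run and applying Burkholder's inequality completes the induction. ∎

**Lemma 6.4.** *Given $\gamma$, the constants $c_0,c_1,C_1$ can be chosen so that $\mathrm{pr}(G_i^c\mid\mathcal F_{t_i})\le\gamma$ for all $i\in\mathcal I$ and all large $n$.*

*Proof.* Condition on $\mathcal F_{t_i}$ throughout. In this proof, implied constants do not depend on $c_0$ once it is small.

We use Tanaka's formula and the occupation formula (Revuz and Yor, 1999, Chapter VI). The expected local time of $X$ at any level during $[t_i,t_i+b]$ is $O(b^{1/2})$. So the expected time spent in any interval of length $4h$ is $O(\omega)$.

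A window with $|z_{U-}-a|\le1$ spends expected time at least $\lambda_k/2$ in $\{|z-a|\le2\}$. Hence, for each integer $a$,
$$E\,\#\{U:|z_{U-}-a|\le1\}\lesssim\omega/\lambda_k.\tag{6.6}$$
For large $C_1$, the cap $M$ is thus inactive with probability at least $1-\gamma$, and we may ignore it.

Put $g(z,u)=(1-z^2)_+\varphi\varphi^\top$, $\eta=h/b^{1/2}$ and $\xi_u=(X_{t_i+bu}-x_i)/b^{1/2}$. Define
$$\Gamma^*=\eta^{-1}\int_0^1g(\xi_u/\eta,u)\,du .$$
The function $g$ is Lipschitz and vanishes for $|z|\ge1$. A window with $|z_{U-}-a|\le1$ contributes to $\Gamma_i-\Gamma^*$ a term whose conditional mean norm is
$$O\{(\lambda_k/\omega)\,c_0^{1/2}(1+|a|)^{-2}\}.$$
Indeed, the oscillation of $z$ over the window has moments of order $c_0^{1/2}$, and the term vanishes unless $z$ meets $[-1,1]$ there. By (6.6), $E|\Gamma_i-\Gamma^*|\lesssim c_0^{1/2}+o(1)$.

Let $\sigma=S_{t_i}$. By (6.1), $\xi$ is uniformly within $O(b^{1/2})$ of $\sigma\tilde W$ in $L^p$, where $\tilde W$ is a standard Brownian motion. We distinguish two cases.

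If $q=2r$, then $\eta=1$, and $\Gamma^*-\int_0^1g(\sigma\tilde W_u,u)\,du\to0$ in probability. This integral is almost surely positive definite. To see this, note that for any $d_*$ distinct positive rational times, the determinant of the vectors $\varphi(\sigma\tilde W_u,u)$ is a nonzero polynomial in Gaussian variables, by the argument of Lemma 6.2. Almost surely none of these determinants vanishes, and we may choose the times before $|\sigma\tilde W|$ first reaches $1$.

If $q<2r$, then $\eta\to0$. Let $L^y_v$ and $\tilde L^y_v$ be the local times of $\xi$ and $\sigma\tilde W$. Tanaka's formula gives $\sup_{y,v}E|L^y_v-\tilde L^y_v|\to0$, because the expected time during which $\xi-y$ and $\sigma\tilde W-y$ differ in sign tends to zero uniformly in $y$. Now apply the occupation formula, the continuity of $\tilde L$, and integration by parts in $u$. They give
$$\Gamma^*-\sigma^{-2}\int_0^1\!\!\int_{-1}^1g(z,u)\,dz\,d\tilde L_u^0\to0$$
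in probability. The measure $d\tilde L^0$ is almost surely nonzero and has no atoms, so this integral is positive definite too.

In both cases the convergence is uniform, and $\sigma$ ranges over a compact set. Choose $c_1$ so that the limiting matrix has smallest eigenvalue at least $2c_1$ with probability $1-\gamma$. Then take $c_0$ small. ∎

*Proofs of Theorems 3.1(i) and 3.2.* Let $\theta_i$ be the polynomial $P$ of Lemma 6.1 for $j=k$, $x_0=x_i$ and the interval $[t_i,t_i+b]$. Its constant term is $\partial_x^km(x_i,t_i)$. On $G_i$,
$$|\hat\theta_i-\theta_i|\le c_1^{-1}\frac{\lambda_k}{\omega}\Big|\sum_UK_U\varphi_{U-}(Z_U-\langle P\rangle_U)\Big| .$$
The weights $K_U\varphi_{U-}$ are bounded and predictable, and at most $M\asymp\omega/\lambda_k$ of them are nonzero.

When $K_U\ne0$, Lemmas 6.1 and 6.3 show that $Z_U-\langle P\rangle_U$ has conditional mean $O(\rho)$, and that its centered part has conditional $L^p$ norm $O(a)$, where $a=\nu\lambda_k^{-1/2}$. The conditional means contribute $O(\rho)$ to the bound. The remaining martingale contributes a term of $L^2$ norm $O(aM^{-1/2})=O(\rho\Lambda^{-1/2})$. With $\Lambda=1$ and Lemma 6.4, this proves Theorem 3.1(i).

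For $\Lambda=\log n$, truncate the martingale differences at $aM^{1/4}$. The truncation is active with probability $O(M^{1-p/4})$, which is $o(1/n)$ for large $p$ because $M\gtrsim n^\epsilon$. Recentering changes the sum by $O(aM^{1-(p-1)/4})$.

Freedman's (1975) inequality states that a martingale with increments bounded by $B$ and predictable variance at most $v$ exceeds $x$ in absolute value with probability at most $2\exp\{-x^2/(2v+2Bx)\}$. For large $C$, our martingale is therefore at most $Ca(M\log n)^{1/2}$ with probability $1-o(1/n)$. A union bound over $i$ proves Theorem 3.2(i).

Part (ii) follows from Lemma 6.4, since $\{\tau=i\}\in\mathcal F_{t_i}$. For (iii), the coefficient of $u$ in $\theta_i$ is $b\,\partial_tm(x_i,t_i)+O(b^r)$, and $\rho/b=\rho^{1-1/r}$. ∎

*Proofs of Theorem 3.3(i) and the first part of Theorem 3.4.* Reject if, for some $i\in\mathcal I$, the event $G_i$ occurs and $|\hat m_i^{(k)}|>C_*\tilde\rho_k$. Theorem 3.2(i) bounds the size.

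Let $\tau$ be the first $i\in\mathcal I$ with $|\partial_x^km(x_i,t_i)|\ge3C_*\tilde\rho_k$. If $\tau<\infty$, the test rejects unless $G_\tau$ fails or the uniform bound fails. This proves Theorem 3.3(i).

After enlarging $L$, we have $\mathcal H_2(r,s)\subset\mathcal H_0(r,s+2)$. So Theorem 3.2(iii) gives a test of $\partial_tm\equiv0$ in the same way. Select model I if both tests reject, II if only the test for curvature rejects, III if only the test for time variation rejects, and IV otherwise. ∎

### 6.2. Lower bounds

Assume (G). Let $\pi(\xi)=\frac{15}{16}(1-\xi^2)_+^2$. Let $\mathcal Q_0$ be the law of a finite vector with independent coordinates, each of which is standard normal or has density $\pi$. Let $\mathcal Q_v$ be this law shifted by $v$. Write $|v|_3^3$ for the sum of $|v_a|^3$ over the coordinates with density $\pi$.

**Lemma 6.5.** *The total variation distance between $\mathcal Q_v$ and $\mathcal Q_0$ is at most $C_2|v|$. Moreover, $\mathcal Q_v$ dominates a measure of mass at least $1-C_2|v|_3^3$ whose density $L$ with respect to $\mathcal Q_0$ satisfies $\int L^2d\mathcal Q_0\le\exp(C_2|v|^2)$. This density depends only on the shifted coordinates.*

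*Proof.* The function $\pi^{1/2}$ is Lipschitz with compact support. The squared Hellinger distance is therefore $O(|v|^2)$, which gives the first claim.

For a scalar $v$, put $\pi_v=\min\{\pi(\cdot-v),2\pi\}$. Where $\pi(\xi-v)>2\pi(\xi)$, the Lipschitz property gives $\pi(\xi-v)\lesssim v^2$. So the mass removed is $O(|v|^3)$. Also $|\pi_v-\pi|\lesssim|v|\pi^{1/2}$, whence $\int\pi_v^2/\pi\le1+O(v^2)$. A normal coordinate needs no modification and contributes $\exp(v^2)$. Take products. ∎

For the rest of this subsection, keep $\rho$, $b$ and $\omega$ from (2.1), but put $h=\rho^{1/s}$. This changes $h$ only if $s>2r$, and in all cases $\omega=\min(hb^{1/2},b)$. Choose $\lambda\asymp\min(h^2,b)$ with $\lambda\le h^2$ and $b/\lambda$ a nonnegative integer power of two.

Take compactly supported orthonormal wavelets of class $C^{\lceil r\rceil+1}$ (Daubechies, 1992), with scaling function $\chi_0$. Put $\chi(t)=\chi_0\{(t-t_*)/b\}$, where $t_*$ is within $O(b)$ of $\mathcal T$. We consider signals

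$$f(x,t)=c\rho h^k\Psi(x)\chi(t),\tag{6.7}$$

where $\Psi$ is supported in a set $E\subset[-R,R]$ and $|\Psi^{(a)}|\lesssim h^{-a}$ for $a\le k+\lceil s\rceil$. For small $c$, $f$ satisfies the conditions of $\mathcal H_k(r,s)$ with $L/2$ in place of $L$.

The next lemma is the heart of the lower bounds. It hides $f$ behind a random time-varying polynomial of lower degree.

**Lemma 6.6.** *There is a random function $g$, independent of $X$ and the errors and not depending on $f$, with the following properties.*

(i) *It satisfies $\partial_x^kg\equiv0$, vanishes for $|t-t_*|>Cb$, and obeys the conditions of $\mathcal H_k(r,s)$ with $L/2$ in place of $L$.*

(ii) *Given $X$, the responses under $m=g$ and under $m=f+g$ are the same function of a vector with law $\mathcal Q_0$ and $\mathcal Q_v$, respectively. The shift $v$ involves only the random coefficients of $g$ and the errors at times within $Cb$ of $t_*$.*

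(iii) *The shift satisfies*
$$|v|^2+n^{\epsilon}|v|_3^3\le c^2\,\frac{\Lambda\lambda}{\omega}\sum_I\Xi_I\,\mathbf 1\{X\text{ meets }E\text{ during }I\}.$$
*Here $I$ ranges over $O(b/\lambda)$ intervals of length $O(\lambda)$, spaced $\lambda$ apart and within $Cb$ of $t_*$. Each $\Xi_I$ is a function of the increments of $X$ over $I$, has bounded moments, and does not depend on $\Psi$.*

*Proof.* Let $j_*$ be the number of $j<k$ with $\ell_j<\lambda$. Put $A_{j_*}=c\rho h^{k-j_*}$, and $A_j=A_{j+1}\ell_j^{1/2}$ for $j<j_*$. Then $|\partial_x^{j_*}f|\lesssim A_{j_*}$. By (2.1),
$$A_j^2N_j\asymp c^2\Lambda/\omega,\qquad0\le j\le j_*.\tag{6.8}$$

*The prior.* Use the wavelet basis anchored at $t_*$, with scaling functions at scale $\lambda$ and wavelets at scales $\lambda,\lambda/2,\dots$. Normalize each element $w$ as a dilate and translate of the basic function, without a multiplicative factor. Write $c_w(\cdot)$ for the coefficient of $w$.

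For $j<j_*$, let $\Pi_j$ be the orthogonal projection onto the span of the scaling functions and the wavelets of scale at least $\ell_j$. Its kernel is $O(1/\ell_j)$ and vanishes when $|t-u|>C\ell_j$. Its range contains $\chi$, and contains the range of $\Pi_l$ for $l>j$.

If $j_*=0$, take $g=0$. Otherwise, for a scale $\ell\in[\ell_0,\lambda]$, let $i=i(\ell)$ be the largest index below $j_*$ with $\ell_i\le\ell$. Put $\sigma_w=L'\ell^r(\ell_i/\ell)^{r/2}$ for a wavelet of scale $\ell$, and $\sigma_w=L'\lambda^r$ for a scaling function. Define
$$g(x,t)=\sum_{j<j_*}\frac{x^j}{j!}\sum_w\xi_{j,w}\sigma_ww(t).$$
The $\xi_{j,w}$ are independent with density $\pi$, and $w$ ranges over the elements of scale at least $\ell_0$ supported within $Cb$ of $t_*$. The wavelets of scale $\ell$ contribute $O\{L'(\ell_i/\ell)^{r/2}\}$ to the $C^r$ norm, and these bounds are summable. So (i) holds for small $L'$.

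*The shift.* For $j=j_*-1,\dots,0$, define recursively
$$T_j(x,u)=\partial_x^jf(x,u)+\sum_{j<l<j_*}a_l(u)\frac{x^{l-j}}{(l-j)!},\qquad B_j(u)=T_j(X_u,u),\qquad a_j=-\Pi_jB_j .$$
Put $F=f+\sum_{j<j_*}a_jx^j/j!$ and $R_j(u)=\partial_x^jF(X_u,u)$. For $j<j_*$ we have $R_j=B_j-\Pi_jB_j$.

Along the path, $f=R_0-\sum_ja_jx^j/j!$. Adding $f$ to $g$ therefore has the same effect on the data as shifting $\xi_{j,w}$ by $v_{j,w}=-c_w(a_j)/\sigma_w$ and $e_l$ by $R_0(t_l)$. This proves (ii).

All these functions and coefficients vanish at a time $t$ unless $X$ meets $E$ within $C\lambda$ of $t$. On that event, $|X_t|$ is at most $R$ plus the oscillation of $X$ over this neighborhood. We write $Z\preceq a$ if, on this event, $|Z|\le a\Xi$ for a function $\Xi$ of the increments over the neighborhood that has bounded moments of all orders.

*The remainders.* Put $E_j(t,u)=T_j(X_t,u)-B_j(u)$. This equals $\partial_x^jF(X_t,u)-\partial_x^jF(X_u,u)$, so Taylor's formula gives
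$$|E_j(t,u)|\lesssim\sum_{j<l<j_*}|R_l(u)|\,|X_t-X_u|^{l-j}+A_{j_*}|X_t-X_u|^{j_*-j}.\tag{6.9}$$
The function $T_j(X_t,\cdot)$ lies in the range of $\Pi_j$ and agrees with $B_j$ at $t$. Hence $R_j(t)=\{\Pi_jE_j(t,\cdot)\}(t)$. By (6.9) and downward induction,
$$R_j(t)\preceq\sum_{l=j+1}^{j_*}A_l\ell_j^{(l-j)/2}\lesssim A_j .$$
The bound $R_0\preceq A_0$ also holds when $j_*=0$.

*The coefficients.* Let $w$ be a basis element in the range of $\Pi_j$, of scale $\ell$, and let $t$ be a point of its support. Then
$$c_w(a_j)=-c_w\{T_j(X_t,\cdot)\}+c_w\{E_j(t,\cdot)\}.\tag{6.10}$$
By (6.9), the last term is $\preceq\sum_{l=j+1}^{j_*}A_l\ell^{(l-j)/2}$.

Each summand is at most $A_{i+1}\ell^{1/2}$, where $i=i(\ell)\ge j$. For $l\le i+1$ this is because $A_l\le A_{i+1}$. For $l>i+1$ it is because $\ell<\ell_{i+1}$, so that $A_l\ell^{(l-i-1)/2}\le A_{i+1}$.

The first term on the right of (6.10) combines the $c_w(a_l)$, $l>j$, with powers of $X_t$. It also includes the coefficient of $\partial_x^jf(X_t,\cdot)$, which is zero for a wavelet and $O(A_{j_*}h)$ for a scaling function. Downward induction therefore gives
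$$c_w(a_j)\preceq A_{i+1}\ell^{1/2}\quad\text{for wavelets},\qquad c_w(a_j)\preceq A_{j_*}h\quad\text{for scaling functions}.$$

*The total cost.* Since $N_{i+1}=\ell_i^{-2r}$, (6.8) gives, for a wavelet,
$$v_{j,w}^2\preceq c^2\Lambda(\ell/\omega)(\ell_i/\ell)^r.\tag{6.11}$$
If $s\le2r$, the same bound with $\ell=\lambda$ holds for the scaling functions. If $s>2r$, they satisfy $v_{j,w}^2\preceq c^2h^2$, and $\lambda\asymp\omega$.

A period of length $\lambda$ contains $O(\lambda/\ell)$ elements of scale $\ell$. Summing over the scales, the coefficient shifts cost $\preceq c^2\Lambda\lambda/\omega$ per period. The error shifts cost $\preceq n\lambda A_0^2\asymp c^2\Lambda\lambda/\omega$ per period.

Finally, $\ell_{j_*-1}/\omega$ is at most a negative power of $n$. It is $O(h/b^{1/2})$ if $s<2r$, and at most $\ell_{k-1}/\ell_k$ otherwise. The bound in (6.11) is at most $c^2\Lambda(\ell_{j_*-1}/\omega)^{\min(r,1)}$. So every $v_{j,w}\preceq n^{-\epsilon}$ for small $\epsilon$, which gives the bound for the cubes. ∎

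Below, $\phi_0(x)=\exp\{-1/(1-x^2)\}\mathbf 1\{|x|<1\}$. Its $k$th derivative has finitely many zeros in $(-1,1)$.

*Proof of Theorem 3.1(ii).* Take $\Lambda=1$, and choose $t_*$ so that $|\chi|$ attains its maximum at $t_i$. For $a\in2h\mathbb Z\cap[-R+1,R-1]$, let $f_a$ be (6.7) with $\Psi(x)=\phi_0\{(x-a)/h\}$. Use the prior $m=g+\sum_a\upsilon_af_a$, where the $\upsilon_a$ are independent and uniform on $\{0,1\}$.

Take $R$ large and $c'$ small. With probability at least $0.9$, $x_i$ lies in the cell of some $a$ and $|\partial_x^kf_a(x_i,t_i)|\ge c'c\rho$. Condition on $X$ and on all the $\upsilon$'s except $\upsilon_a$. The two values of $\upsilon_a$ then give targets at least $c'c\rho$ apart. By Lemmas 6.5 and 6.6, they give laws within $C_2|v|$ in total variation.

Suppose that $X$ meets the cell of $x_i$ during an interval $I$ at distance $\delta>0$ from $t_i$. At the endpoint of $I$ nearer to $t_i$, the path is then within $2h+\operatorname{osc}_IX$ of $x_i$. The increment between that endpoint and $t_i$ is $N(0,\delta)$ and is independent of the increments over $I$.

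So the term of $I$ in Lemma 6.6(iii) has expectation $O\{\min(1,h\delta^{-1/2})\}$. These bounds sum to $O(\omega/\lambda)$, whence $E|v|^2\lesssim c^2$. Every estimate thus errs by at least $c'c\rho/2$ with prior probability at least $(0.9-Cc)/2$. This exceeds $1/3$ for small $c$. ∎

*Proof of Theorem 3.3(ii).* We use a mixture over locations, as is customary for sup-norm alternatives (Ingster and Suslina, 2003). Take $\Lambda=\log n$. Choose $M_0\asymp1/b$ points $t_*$ whose neighborhoods in Lemma 6.6 are disjoint and lie in $\mathcal T$.

Under the null prior, $m$ is the sum of independent functions $g$ attached to these points. Under the alternative, add the signal (6.7) at one point chosen uniformly at random, with
$$\Psi(x)=\sum_{a\in D\mathbb Z,\ |a|\le R-1}\phi_0\{(x-a)/h\},\qquad D=\max(2h,\delta b^{1/2}).$$

For large $R$ and small $\delta$ and $c'$, we have $\Delta_k(m)\ge c'c\rho$ with probability at least $1-\gamma$.

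- If $s\ge2r$, the cells are adjacent. It suffices to look at one sampling time at which $|\chi|$ is near its maximum.
- If $s<2r$, the path crosses a whole cell with high probability during a period of length $\asymp b$ on which $|\chi|$ is bounded below. Consecutive observations differ by $o(h)$, because $nh^2\ge1/\omega$.

At the start of an interval $I$, the value of $X$ is normal with variance bounded below, and is independent of the increments over $I$. So the term of $I$ in Lemma 6.6(iii) has expectation $O(h/D)=O(\omega/b)$. Hence the shift $v_l$ for the $l$th location satisfies
$$E|v_l|^2\lesssim c^2\log n,\qquad E|v_l|_3^3\to0 .$$

Given $X$, let $L_l$ be the density from Lemma 6.5 if $|v_l|^2\le(\log M_0)/(2C_2)$, and let $L_l=0$ otherwise. Under $\mathcal Q_0$ the $L_l$ are independent, with second moments at most $M_0^{1/2}$. Let $\bar L$ be their mean.

The alternative mixture dominates $\bar L\,d\mathcal Q_0$. Its total variation distance from $\mathcal Q_0$ is therefore at most
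$$\int(1-\bar L)_+\,d\mathcal Q_0\le1-\int\bar L\,d\mathcal Q_0+M_0^{-1/4}.$$
Since $\log M_0\asymp\log n$, Markov's inequality shows that the expectation of this bound over $X$ is at most $Cc^2+o(1)$. Every test thus has $\mathcal R(\phi,c'c\rho)\ge1-\gamma-Cc^2-o(1)$. Take $c$ small. ∎

*Proof of the second part of Theorem 3.4.* The assertion about curvature is Theorem 3.3(ii) with $k=2$.

For time variation, put $b=(n^{-1}\log n)^{1/(2r+1)}$. Compare $m=0$ with $m=cb^r\chi(t)$, placed at one of $M_0\asymp1/b$ locations. Only the errors are shifted, and $|v_l|^2\lesssim c^2\log n$, so the preceding mixture argument applies. Each alternative has $|\partial_tm|\gtrsim cb^{r-1}$ at some $t_i\in\mathcal T$. ∎

### 6.3. Several regressors

*Proof of Theorem 3.5.* The lower bounds follow by using functions of the first coordinate of $X$.

For the upper bounds, let $\varphi$ contain the monomials of total degree at most $d_x$ in $z$, and let $d_*$ be its length. Use the kernel $(1-|z|^2)_+$. In step 2 of Section 4.2, put
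$$V=\sum_a(g_a-\bar g)(g_a-\bar g)^\top,\qquad \psi=(J-d-2)V^{-1}\bar g,$$
and set $\psi=0$ if the smallest eigenvalue of $V$ is below $\ell^{1/4}$. Formula (4.1) then estimates a gradient, and we apply it to each partial derivative in turn.

Lemma 6.1 holds with multivariate Taylor polynomials. In Lemma 6.2, replace the $d_x+1$ values of $z$ by a set of nodes that is unisolvent for degree $d_x$. The matrix $V^0$ is a sum of $J-1$ independent Gaussian outer products. Grouping these in sets of $d$ gives the required bound for its smallest eigenvalue by the same determinant argument.

The mean of an inverse Wishart matrix gives $E(\psi^0\mid G)=\operatorname{cov}(G)^{-1}G$. So the integration by parts in Lemma 6.3 is unchanged.

Since $s\ge2r$, only the case $\eta=1$ of Lemma 6.4 occurs. There (6.6) is not needed, because the total number of windows is at most $\omega/\lambda_k$. The remaining arguments do not involve the dimension. ∎
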